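\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title[Three palindromes, one of polylogarithmic size]{Every large integer is a sum of three palindromes, one of polylogarithmic size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $g\ge 2$, we prove that every large integer $N$ (odd if $g=2$) is a sum of three base $g$ palindromes, one of which is at most a fixed power of $\log N$. The optimal exponent is asymptotic to $2g$ as $g\to\infty$. We also show that $N$ has at least $N^{1/2}(\log N)^{-O(1)}$ representations as a sum of three palindromes.
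\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $g\ge 2$. If $p=\sum_{i\ge0}p_ig^i$ with $0\le p_i\le g-1$, we call $p_i$ the \emph{digit of $p$ at place $i$}. A \emph{word} is a finite string of digits.

\begin{definition}
An integer $p$ with $n$ digits is a \emph{base $g$ palindrome} if $p_i=p_{n-1-i}$ for $0\le i<n$. We count $0$ as a palindrome.
\end{definition}

Banks \cite{Ba} showed that $49$ decimal palindromes suffice to represent every positive integer. Cilleruelo, Luca and Baxter \cite{CLB} reduced the number of summands to three in all bases $g\ge5$. Using automata, Rajasekaran, Shallit and Smith \cite{RSS} obtained the same conclusion for $g=3,4$, and for odd integers when $g=2$. Two summands are not enough: Zakharov \cite{Za} proved that only $O(X/\log^cX)$ integers up to $X$ are sums of two palindromes, for some $c>0$. Since positive binary palindromes are odd, this also shows that the parity condition in base $2$ is necessary.

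In \cite{CLB} and \cite{RSS}, the summands of a large integer $N$ have nearly as many digits as $N$. We prove that one summand needs only $O(\log\log N)$ digits, and that it can be chosen in many ways at every larger scale.

\begin{theorem}\label{main}
Let $g\ge2$. There is a constant $\kappa=\kappa(g)$ with the following property. If $N$ is sufficiently large (and odd if $g=2$) and $(\log N)^\kappa\le Y\le N$, then there are at least
$$
\frac{Y^{1/2}}{(\log N)^{\kappa}}
$$
palindromes $r\le Y$ such that $N-r$ is a sum of two palindromes.
\end{theorem}

There are only $O(Y^{1/2})$ palindromes up to $Y$, so the count is optimal apart from the logarithmic factor. Let $\kappa_g$ be the infimum of the numbers $\kappa$ such that every large $N$ (odd if $g=2$) is a sum of three palindromes, one of which is at most $(\log N)^\kappa$. Theorem \ref{main} gives $\kappa_g<\infty$, and Zakharov's theorem gives $\kappa_g>0$. The next two results determine $\kappa_g$ asymptotically.

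\begin{theorem}\label{upper}
We have $\kappa_g\le(2+o(1))g$ as $g\to\infty$.
\end{theorem}

\begin{theorem}\label{lower}
We have $\kappa_g\ge 2g$ for every $g\ge3$.
\end{theorem}

In particular, no single exponent works in all bases. We do not know the exact value of $\kappa_g$ for any $g$.

As in \cite{CLB}, we choose digits from the two ends inwards and finish by adjusting central digits. The bookkeeping with two carries also appears in \cite{RSS}. Here the adjustment uses a long central part of the small palindrome, and it rests on Pl\"unnecke's inequality \cite{Pe,Pl}. The proof of Theorem \ref{lower} uses the commutator device of Maurer and Rhodes \cite{MR} and Barrington \cite{Bar}. Implied constants may depend on $g$, except in Section \ref{large}.

\section{The construction}

\subsection{The column equations}
Let $h=\lfloor n/2\rfloor$. Let $q$ be a palindrome with $n-d$ digits $q_j$, leading zeros being allowed for the moment, and put $q_j=0$ for $j<0$. The \emph{window at $i$} is the word $(q_{i-d},\dots,q_{i-1})$. Let $M$ have digits $a_i$, and put $b_i=a_{n-1-i}$. Let $0\le\rho<g^h$ have digits $\rho_i$, and let $p$ be the least nonnegative residue of $M-q-\rho$ modulo $g^n$.

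Write $c_i$ for the carry into place $i$ in the sum $p+q+\rho$, and put $e_i=c_{n-i}$. We call an index $i<h$ \emph{correct} if $p$ has the same digit at places $i$ and $n-1-i$. These two columns of the addition then read
\begin{align}
p_i+q_i+\rho_i+c_i&=a_i+gc_{i+1},\tag{$L_i$}\\
p_i+q_{i-d}+e_{i+1}&=b_i+ge_i.\tag{$T_i$}
\end{align}

\begin{lemma}\label{shift}
Let $\rho=0$ and $2\le d\le i<h$. There is a permutation $\Psi_i$ of the words of length $d$, depending only on $a_{i-d+1},\dots,a_i$ and $b_i,\dots,b_{i+d-1}$, with the following property. Suppose that $u=(q_{i-d+1},\dots,q_{i-1})$ differs from both $(a_{i-d+1},\dots,a_{i-1})$ and $(b_{i+1},\dots,b_{i+d-1})$. Then $i$ is correct if and only if $\Psi_i$ sends the window at $i+1$ to the window at $i$.
\end{lemma}

\begin{proof}
We have $c_j=1$ exactly when $q\bmod g^j>M\bmod g^j$. Hence $c_i$ and $e_{i+1}$ are found by comparing $u$ with the two excluded words. The index $i$ is correct if and only if $q_{i-d}\equiv q_i+b_i-a_i+c_i-e_{i+1}\pmod g$. This defines a bijection $(u,q_i)\mapsto(q_{i-d},u)$, where for the two excluded $u$ we assign any fixed values to the carries.
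\end{proof}

The hypothesis excludes at most $2g$ windows at $i+1$, or at most $2g$ windows at $i$. The symmetry of $q$ leaves at least $g^{d/2}$ possible windows at $h$, and puts no restriction on $q_0,\dots,q_{h-d-1}$. When $n$ is even, the possible windows at $h$ are the palindromic words.

\subsection{Adjustable pairs}

\begin{definition}
A pair of integers $H\ge d\ge3$ is \emph{adjustable} if the following holds. Take any digits $a_i,b_i$ $(0\le i<H)$, any $c_0\in\{0,1\}$, any digits $q_{-d},\dots,q_{-1}$ with
\begin{equation}\label{stop}
(q_{-2},q_{-1})\ne(b_{d-2},b_{d-1}),
\end{equation}
and any digits $q_{H-2},q_{H-1}$. Then there is $c_H\in\{0,1,2\}$ such that, for all digits $q_{H-d},\dots,q_{H-3}$ and each $e_H\in\{0,1\}$, the equations $(L_i),(T_i)$ with $0\le i<H$ have a solution in digits $p_i,q_i,\rho_i$ and integers $c_i,e_i$ satisfying $\rho_i=\rho_{H-1-i}$.
\end{definition}

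In such a solution, $c_i\in\{0,1,2\}$ and $e_i\in\{0,1\}$ automatically. The following propositions are proved in Sections \ref{adjust} and \ref{large}.

\begin{prop}\label{allg}
For each $g\ge2$ there are positive integers $L$ and $C$ such that every positive multiple $d$ of $L$ belongs to an adjustable pair $(d,H)$ with $H\le Cd$.
\end{prop}

\begin{prop}\label{bigg}
Let $\eps>0$ and $g\ge g_0(\eps)$. If $d\ge3$ and $m\ge(1+\eps)g$ are odd, then $(d,md)$ is adjustable.
\end{prop}

\begin{lemma}\label{complete}
Let $(d,H)$ be adjustable, $T+H+d\le h$ and $g^{d/2}>gn+2g^2$. Let $M$ and $q_0,\dots,q_{T-1}$ be given, with
\begin{equation}\label{stopT}
(q_{T-2},q_{T-1})\ne(b_{T+d-2},b_{T+d-1}).
\end{equation}
Then we can complete $q$, and choose $\rho$ whose digits form a palindromic word on $[T,T+H)$ and vanish elsewhere, so that every index in $[T,h)$ is correct.
\end{lemma}

\begin{proof}
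Put $i_0=T+H+d$, and first take $\rho=0$. Apply $\Psi_{h-1},\dots,\Psi_{i_0}$ to the possible windows at $h$. At most $gn$ of them meet an excluded window on the way. Discarding $2g^2$ more, we find a completion of $q$ for which every index in $[i_0,h)$ is correct and
$$
\sum_{0\le j<d}(a_{T+H+j}-q_{T+H+j})g^j\not\equiv0,1\pmod{g^{d-2}}.
$$
Keep $e_{i_0}$ and the digits $q_j$ from $j=T+H$ to the middle of $q$.

For each $c_{T+H}\in\{0,1,2\}$, solve $(L_i)$ on $[T+H,i_0)$ for the $p_i$. By the last display, $c_{i_0},p_{i_0-1},p_{i_0-2}$ do not depend on $c_{T+H}$. Solving $(T_i)$ downwards on the same interval gives $e_{T+H}$ and a window at $T+H$ whose last two digits do not depend on $c_{T+H}$. Adjustability now supplies a value of $c_{T+H}$ and a solution on $[T,T+H)$. Since $c_{i_0}$ is unchanged, so are the digits of $p$ at places $i_0,\dots,n-1-i_0$ and the carry $e_{i_0}$. Thus all indices in $[T,h)$ are correct.
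\end{proof}

\subsection{The starting point}\label{start}
We now deduce Theorems \ref{main} and \ref{upper}. Let $m$ be a constant such that every $d$ in some infinite arithmetic progression belongs to an adjustable pair with $H\le md$.

Let $N$ be large, with $\nu$ digits. Choose $d_1,d_2=2\log_g\nu+O(1)$ in the progression, with $g^{d_1/2}>g\nu+2g^2$ and $d_2\ge d_1+4$. Let $N^-$ be the largest multiple of $g^{\nu-11}$ not exceeding $N$. If $N-N^->2g^{\nu-d_2}$, take $d=d_2$ and $n=\nu$. Otherwise take $d=d_1$, and let $n$ be the number of digits of $N^--1$. In both cases the interval
$$
\mathcal J=[N-2g^{n-d},\,N-g^{n-d-1}]
$$
lies strictly between two consecutive multiples of $g^{\nu-11}$. All its elements have $n$ digits and the same ten leading digits. Let $p_0$ be the first of these. Choose nonzero digits $q_0,r_0$ with $p_0+q_0+r_0\equiv N\pmod g$. For $g=2$, this is where we need $N$ to be odd.

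\subsection{The proofs of Theorems \ref{main} and \ref{upper}}
Let $10\le T\le h-H-d$ and $k=2T+H$, so that $k\le n-3d$. Choose $q_1,\dots,q_{T-1}$ independently and uniformly at random. For $i=1,\dots,T-1$ in turn, let $p_i$ be the digit at place $n-1-i$ of
$$
N_i=N-\sum_{j<i}\bigl(q_jg^{n-d-1-j}+r_jg^{k-1-j}\bigr)\in\mathcal J,
$$
and define the digit $r_i$ by $N\equiv\sum_{j\le i}(p_j+q_j+r_j)g^j\pmod{g^{i+1}}$. Different choices of the $q_i$ give different words $(r_0,\dots,r_{T-1})$.

Let $q$ and $r$ be any palindromes with $n-d$ and $k$ digits which begin with the chosen digits. Then $p=N-q-r$ lies in $\mathcal J$ and has the digit $p_i$ at place $i$ for $i<T$. It also has this digit at place $n-1-i$ if $i<10$. Since $0\le N_i-p<2g^{n-d-i}$, the same holds for $10\le i<T$ provided that
\begin{equation}\label{safe}
N_i\bmod g^{n-1-i}\ge2g^{n-d-i}.
\end{equation}
Fix the $q_j$ with $j\le\max(0,i-d)$. The other $\mu=\min(i-1,d-1)$ digits $q_j$ with $j<i$ contribute to $N_i$ one of $g^\mu$ multiples of $g^{n-d-i}$, which are distinct modulo $g^{n-1-i}$. The corresponding $r_j$ contribute less than $g^{n-d-i}$. So \eqref{safe} fails with probability at most $3g^{-\mu}$. The sum of these probabilities is at most $3\sum_{i\ge10}g^{1-i}+3ng^{1-d}<1/4$.

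Let $r'$ be the palindrome with $k$ digits that begins with $r_0,\dots,r_{T-1}$ and has $H$ zeros in the middle. Put $M=N-r'$. When only $q_{T-2},q_{T-1}$ vary, $M$ stays in an interval of length $g^{k-T+2}\le g^{n-T-d}$. The right side of \eqref{stopT} then takes at most two values, so \eqref{stopT} fails with probability at most $2/g^2\le1/2$.

For at least $g^{T-1}/4$ choices, both \eqref{stopT} and all the conditions \eqref{safe} hold. Lemma \ref{complete} then gives $q$ and $r=r'+\rho$ such that $N-q-r$ is a palindrome. We have found at least $g^{T-1}/4$ suitable palindromes $r<g^{2T+H}$.

Taking $T=10$ gives $r\ll(\log N)^{2m}$, so $\kappa_g\le2m$. By Proposition \ref{bigg}, this proves Theorem \ref{upper}. For Theorem \ref{main}, use Proposition \ref{allg}, put $\kappa=2m+3$, and take the largest $T\le h-H-d$ with $g^{2T+H}\le Y$. Then $T\ge10$ and
$$
g^T\gg Y^{1/2}g^{-H-d}\gg Y^{1/2}(\log N)^{-2m-2},
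$$
which is enough. \qed

\section{The adjustment step}\label{adjust}

In this section we prove Proposition \ref{allg}. We solve the equations from both ends of $[0,H)$ at once, keeping many partial solutions. After a bounded number of stages, the two current windows can be prescribed almost freely outside some short gaps, and this lets us join them.

\subsection{Classes and their growth}
For a word $X$ indexed by an interval $I$ of even length, put
$$
X(z)=\sum_{j\in I}X_jz^j,\qquad [X]=g^{-\min I}X(g),\qquad [X]'=g^{\max I}X(1/g).
$$
A \emph{class} on $I$ is the set of all pairs $(X,Y)$ for which $X(g)+Y(g)$ has a given residue modulo $g^2-1$. The sizes of the classes on $I$ differ by at most one, because $[X]+g^{|I|}[Y]$ runs through an interval. We shall often use that $g^{-1}\equiv g\pmod{g^2-1}$.

Identify $(X,Y)$ with $([X],[Y]')\in\Z^2$. A class $\Gamma$ is then the intersection of $[0,g^{|I|})^2$ with a coset of the lattice $\{(\xi,\eta):\xi+g\eta\equiv0\pmod{g^2-1}\}$. Division by $g^{|I|}$ turns any point of $\Z^2$ into a pair of words and a pair of \emph{overflows}.

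Let $I^\circ$ be $I$ with $K$ places removed from each end. A \emph{fibre} is the set of points of a coset having given overflows and given digits outside $I^\circ$. The digits on $I^\circ$ identify a fibre with a class on $I^\circ$. Let $\cD$ be the set of vectors $(-[\rho],[\rho]')$, where the word $\rho$ vanishes outside $I^\circ\cup\{\min I^\circ-1\}$. These vectors lie in the lattice. Put $\omega=2g+2$.

We use Pl\"unnecke's inequality \cite{Pl} in the form given in \cite[Theorem 3.1]{Pe}. If $A,B$ are finite nonempty subsets of an abelian group and $|A+B|\le\lambda|A|$, then some nonempty $A'\subseteq A$ satisfies $|A'+\omega B|\le\lambda^\omega|A'|$, where $\omega B$ is the $\omega$-fold sumset.

\begin{lemma}\label{expand}
If a finite subset $A$ of a coset has density at most $\beta$ in every fibre, then $|A\pm\cD|\ge\beta^{-1/\omega}|A|$.
\end{lemma}

\begin{proof}
Take two points of one fibre, and let $U(z),V(z)$ be the differences of their polynomials. The integer $E=g^{\max I^\circ}(U+V)(1/g)$ is divisible by $g^2-1$, and $|E|/(g^2-1)<g^{|I^\circ|}$. The digits of this quotient give a polynomial $Z$ supported on $I^\circ-1$, with coefficients of one sign and of size at most $g-1$, such that $(g-1/g)Z(1/g)=(U+V)(1/g)$. Then $W=-U+(g-z)Z$ satisfies
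$$
-W(g)=U(g),\qquad W(1/g)=V(1/g),
$$
and its coefficients have size at most $(g+1)(g-1)$. So the difference of the two points lies in $(g+1)\cD-(g+1)\cD$. This set is a translate of $\omega\cD$, because $-\cD$ is a translate of $\cD$.

Hence, for every $A'\subseteq A$, a translate of $A'+\omega\cD$ contains all the fibres that meet $A'$. It follows that $|A'+\omega\cD|\ge|A'|/\beta$, and Pl\"unnecke's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{grow}
Let $0<\theta<1$, and let $K$ and $|I^\circ|$ be large in terms of $g$ and $\theta$. Let $S$ have density $\delta>0$ in a class $\Gamma$ on $I$.
\begin{itemize}
\item[a)] For any $v\in\Z^2$, the largest density $\delta'$ of $S+v$ in a fibre satisfies $\delta'\ge\theta\delta$ and $1-\delta'\le(1-\delta)/\theta$.
\item[b)] The largest density $\delta'$ of $S+\cD$ in a fibre satisfies $(\delta')^{1+1/\omega}\ge\theta\delta$ and $(1-\delta')^{1-1/\omega}\le(1-\delta)/\theta$.
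\end{itemize}
\end{lemma}

\begin{proof}
The class $\Gamma$ consists of $g^{4K}$ fibres, and every fibre has $f$ or $f+1$ points, where $f$ is large. Call a fibre $F$ \emph{inner} if $F-\cD\subseteq\Gamma$. The coordinates of the elements of $\cD$ are $O(g^{|I|-K})$. So each of the following families has $(1+O(g^{-K}))g^{4K}$ members: the fibres meeting $\Gamma+v$, those contained in $\Gamma+v$, those meeting $\Gamma+\cD$, and the inner ones. Averaging over the first two families gives a).

In b), since $0\in\cD$, Lemma \ref{expand} gives $(\delta')^{-1/\omega}|S|\le|S+\cD|\le\delta'|\Gamma|/\theta$. This is the first inequality. For the second, let $u$ be the least number of points that $S+\cD$ misses in an inner fibre. Then $1-\delta'\le u/f$, and we may assume $u>0$. Form $A$ by taking $u$ missed points from each inner fibre. Then $A-\cD\subseteq\Gamma\setminus S$, so
$$
(1-\delta)|\Gamma|\ge(u/f)^{-1/\omega}|A|\ge(u/f)^{1-1/\omega}\theta|\Gamma|,
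$$
as required.
\end{proof}

A \emph{box} on an interval $\Omega$ is a set of pairs of words of the following kind. There are disjoint intervals of even length, called \emph{blocks}, outside which all digits are fixed. On each block the pair ranges over a subset of a class, independently of the other blocks. The \emph{density} of the box is the least density of these subsets.

Suppose we add a fixed integer, modulo $g^{|\Omega|}$, to one of $[X],[X]',[Y],[Y]'$. Go through the blocks from the least significant end, and apply Lemma \ref{grow} a) to each, interchanging $X$ and $Y$ if necessary. Passing to a fibre makes the outgoing carry constant, so the next block also receives a constant. Thus a part of the box, on which the final overflow is constant, maps onto a box with blocks $I^\circ$ whose density obeys a). We call this operation an \emph{addition}.

\subsection{The stages}
Put $i^*=H-1-i$, $x_i=q_{i-d}$ and $y_i=q_{i^*}$. Write $p'_i,a'_i,b'_i$ for $p_{i^*},a_{i^*},b_{i^*}$, and put $c'_i=c_{H-i}$, $e'_i=e_{H-i}$. The equations with indices $i$ and $i^*$ become
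\begin{equation}\label{four}
\begin{aligned}
p_i+x_i+e_{i+1}&=b_i+ge_i,&\quad p_i+x_{i+d}+\rho_i+c_i&=a_i+gc_{i+1},\\
p'_i+y_i+\rho_i+c'_{i+1}&=a'_i+gc'_i,& p'_i+y_{i+d}+e'_i&=b'_i+ge'_{i+1}.
\end{aligned}
\end{equation}
The carries $e_i$ and $c'_i$ travel towards smaller $i$. Two observations let us know them in advance.
\begin{itemize}
\item[(A)] If $(x_t,x_{t+1})\ne(b_t,b_{t+1})$, then $e_t$ does not depend on $e_{t+2}\in\{0,1\}$.
\item[(B)] Given $y_t,y_{t+1}$, choose $\rho_t,\rho_{t+1}$ so that
$$g(a'_t-y_t-\rho_t)+a'_{t+1}-y_{t+1}-\rho_{t+1}\equiv-1\pmod{g^2}.$$
This forces $gp'_t+p'_{t+1}+c'_{t+2}=g^2-1$, so $c'_t$ does not depend on $c'_{t+2}\in\{0,1,2\}$.
\end{itemize}
Apply (B) at $t=0$. It defines $c_H=c'_0$ in terms of $q_{H-1},q_{H-2}$, as adjustability requires.

Put $\gamma=1/(2\omega+2)$ and $\theta=2^{-\gamma/7}$, and take $K$ from Lemma \ref{grow}. Let $L$ be a large multiple of $40$, and let $L\mid d$. We perform $m=O(\log L)$ stages, so we may assume that $5Km+2m+3\le L/20$. We take
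$$
J=L/2+1,\qquad H=2m(d-2)+J.
$$
After $s$ stages, with $t=s(d-2)$, we shall have a family of solutions of \eqref{four} for $0\le i<t$ with the following properties.
\begin{itemize}
\item[i)] The pairs $(x_j,y_j)_{t\le j<t+d}$ run through a box with the blocks
$$sd+[\nu L+L/20+5Ks,\ (\nu+1)L-L/20-5Ks),\qquad 0\le\nu<d/L.$$
\item[ii)] The carries $c_t,e'_t$ and the digits $\rho_t,\rho_{t+1}$ are common to the family. The carry $c'_t$ is forced by (B), and for $t>0$ the carry $e_t$ is forced by (A).
\item[iii)] The hypothesis of (A) holds at $t'=t+d-2$.
\end{itemize}
For $s=0$ the box is the single given pair, and iii) is \eqref{stop}.

To perform a stage, use (A) and (B) at $t'$ to fix $e_{t'},\rho_{t'},\rho_{t'+1},c'_{t'}$. These are common to the family, since $t'$ and $t'+1$ lie outside the blocks. On $\Omega=[t,t')$ consider the words $x,y,\rho$, together with $x^+=(x_{i+d})$, $y^+=(y_{i+d})$, $P=(g-1-p_i)$ and $Q=(g-1-p'_i)$. The equations \eqref{four} on $\Omega$ say that, modulo $g^{|\Omega|}$,
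\begin{align*}
[P]'&\equiv[x]'+A_1,& [x^+]&\equiv[P]-[\rho]+A_2,\\
[Q]'&\equiv[y]'+[\rho]'+A_3,& [y^+]&\equiv[Q]+A_4,
\end{align*}
with constants $A_1,\dots,A_4$. The four overflows determine $e_t,c_{t'},c'_t,e'_{t'}$. By ii), the values of $e_t$ and $c'_t$ agree with those already used.

The first congruence is an addition. Next apply Lemma \ref{grow} b) to $(P,y)$ on each block separately, which chooses $\rho$ on the blocks. The resulting overflows are constants, and we absorb them into $A_2$ and $A_3$. Outside the blocks we keep $\rho_t,\rho_{t+1}$ and put $\rho_i=0$ otherwise. Perform the second addition. The last digit of $x^+$ is now common to the family, and we reset $\rho_{t'-1}$ so that it differs from $b_{t'+d-1}$. Finally perform the third and fourth additions. This gives i)--iii) for $s+1$.

If the density is $\delta$ before the stage and $\delta'$ after it, then
$$
\delta'\ge\theta^7\delta^{1-2\gamma},\qquad 1-\delta'\le\theta^{-7}(1-\delta)^{1+2\gamma}.
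$$
Thus $\delta'\ge\delta^{1-\gamma}$ when $\delta\le1/2$, and $1-\delta'\le(1-\delta)^{1+\gamma}$ when $\delta\ge1/2$. Our classes have fewer than $g^{2L}$ elements. Hence the density equals $1$ after $m=O(\log L)$ stages, where $m$ does not depend on $d$.

\subsection{Joining the two sides}
Let $t=m(d-2)$. Put $w_j=x_{t+j}$ for $0\le j<d+J$, and $j^\dagger=d+L/2-j$, so that $y_{t+j}=w_{j^\dagger}$. Translated by $-t$, the final blocks $I_\nu$ satisfy
$$[\nu L+L/10,(\nu+1)L-L/10)\subseteq I_\nu\subseteq[\nu L,(\nu+1)L).$$
Since the density is $1$, it remains to find $w$ such that:
\begin{itemize}
\item[1)] $w_j$ and $w_{j^\dagger}$ have prescribed values for each $j\in[0,d)$ outside the blocks;
\item[2)] each $\Sigma_\nu=\sum_{j\in I_\nu}(w_j+w_{j^\dagger})g^j$ has a prescribed residue modulo $g^2-1$;
\item[3)] after translating indices by $-t$, the $J$ central pairs of equations
$$p_j+w_j+e_{j+1}=b_j+ge_j,\qquad p_j+w_{d+j}+\rho_j+c_j=a_j+gc_{j+1}$$
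hold for $0\le j<J$, with prescribed $c_0$ and $e_J$.
\end{itemize}
The carries $e_0$ and $c_J$ will be right automatically, by (A) and (B). In 3), the first two and last two digits $\rho_j$ are already fixed. We set the others equal to zero, except for the central digit $\rho_{L/4}\in\{0,1\}$.

The conditions in 1) do not conflict, because $j$ is within $L/10$ of a multiple of $L$, while $j^\dagger$ is within $L/10$ of an odd multiple of $L/2$. Choose $w$ on $[J,d)$ subject to them. This determines $\Sigma_\nu$ for $\nu\ge1$.

Let $B=d/L$. The two digits starting at $\nu L+3L/4$ are free. They affect only $\Sigma_\nu$ and $\Sigma_{B-1-\nu}$, and if these indices differ they can give either sum any residue. For $\nu\ge1$, the two digits starting at $\nu L+L/4$ link $\Sigma_\nu$ and $\Sigma_{B-\nu}$ in the same way. So consecutive terms of the list $0,B-1,1,B-2,\dots$ of all indices are linked. Working from the end of this list, we correct every sum except $\Sigma_0$.

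Put $u=L/8$ and $v=3L/8$. Fix $p_u\ne b_u$, which forces $e_u$. Choose $w_j$ for $j<u$ subject to 1); the equations then determine $p_j$ for $j<u$. Next fix $p_{v-1},p_v$ with $a_{v-1}-p_{v-1}+g(a_v-p_v)\equiv-1\pmod{g^2}$, which forces $c_{v+1}$ as in (B). Choose $w_{d+j}$ for $j>v$ subject to 1); this determines $p_j$ for $j>v$.

Every choice of $\rho_{L/4}$ and of the $p_j$ with $u<j<v-1$ now gives a solution of 1) and 3), always with the same $e_0$ and $c_J$. Multiply the equations in 3) by $g^j$ and add them. The carries telescope modulo $g^2-1$, and since $J$ is odd we obtain
$$
\Sigma_0\equiv\text{constant}-2\sum_{u<j<v-1}p_jg^j-\rho_{L/4}\,g^{L/4}\pmod{g^2-1}.
$$
The right side takes every residue. This proves Proposition \ref{allg}. \qed

\section{Large bases}\label{large}

In this section we prove Proposition \ref{bigg}. Implied constants depend only on $\eps$. We first solve a simplified system in real numbers which stay far from $0$ and $g$, and then correct them by $O(1)$.

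\subsection{A lemma on fractional parts}
Let real numbers $\alpha_{t,j},\beta_t,z_0,z_m$ be given. For real $z_1,\dots,z_{m-1}$ and $1\le t\le m$, put
$$
u_t=\{\beta_t+z_{t-1}-z_t\}+\{\alpha_{t,1}+z_t\}+\{\alpha_{t,2}+z_t\}+\{\alpha_{t,3}-z_t\}+\{\alpha_{t,4}-z_t\},
$$
omitting the last four terms when $t=m$. The class of $\sum u_t$ modulo $1$ does not depend on $z_1,\dots,z_{m-1}$.

\begin{lemma}\label{control}
For $0<\eps<1/2$ there are $\eta>0$ and $B$ with the following property. Let $m\ge B$, and let $\lambda$ lie in the above class, with $2+\eps\le\lambda/m\le3-\eps$. Then we can choose $z_1,\dots,z_{m-1}$ so that all the fractional parts lie in $[\eta,1-\eta]$, $\sum u_t=\lambda$, and $|\sum_{t\le s}u_t-\lambda s/m|\le B$ for all $s$.
\end{lemma}

\begin{proof}
We choose the $z_t$ in order. Call a choice \emph{safe} if its fractional parts lie in $[\eta,1-\eta]$, and call $\sum_{t\le s}u_t-\lambda s/m$ the \emph{error}. Let $R=\lceil2/\eps\rceil$, and let $\eta$ be small in terms of $R$.

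A \emph{run} consists of $R$ steps. Choose its first $z_t$ uniformly modulo $1$, and the others so that the first term of $u_t$ equals $\eta$. The sum of its $u_t$ lies in $[0,5R]$ and has mean $2R+1/2+(R-1)\eta$. The run is unsafe with probability at most $10R\eta$. So some safe run has sum at most $2R+1$. Using $1-\eta$ instead, some safe run has sum at least $3R-1$. A run can therefore move the error in either desired direction, by an amount between $1$ and $3R$.

A \emph{switch} consists of two steps $t,t+1$, with the first term of $u_{t+1}$ equal to $\eta$. For most values of $z_t$, decreasing $z_t$ by $2\eta$ while keeping $z_{t+1}$ fixed increases $u_t+u_{t+1}$ by exactly $1$, and both positions are safe.

Begin with $7R$ switches in each of the two positions. Continue with runs that push the error towards zero. After a bounded number of runs its size is at most $3R$, and remains so. When between $2$ and $R+1$ steps are left, finish with any safe choice. The final error is an integer of size at most $6R+3\le7R$, and we remove it by changing switches.
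\end{proof}

\subsection{Proof of Proposition \ref{bigg}}
Let $H=md$ and $i^*=H-1-i$. Choose $c_H\in\{0,1,2\}$ with
\begin{equation}\label{cH}
g/2\le a_{H-1}-q_{H-1}+gc_H<3g/2.
\end{equation}
The carry $e_0$ is forced by \eqref{stop}. Put
$$
F_i=c_{i+1}+e_{i^*},\qquad G_i=a_i+b_{i^*}+gF_i-F_{i-1},\qquad s_i=q_{i-d}+q_{i^*}.
$$
Thus $F_{-1}$, $F_{H-1}$ and $s=(s_0,\dots,s_{d-1})$ are known. Adding $(L_i)$ and $(T_{i^*})$ gives $p_i+p_{i^*}+\rho_i+s_{i+d}=G_i$. Since $s_{i^*+d}=s_i$, it follows that
\begin{equation}\label{exact}
s_{i+d}-s_i+\rho_i-\rho_{i^*}=G_i-G_{i^*}.
\end{equation}
For $0\le j<d$, \emph{track $j$} is the set of $i\in[0,H)$ with $i\equiv j\pmod d$. The map $i\mapsto i^*$ sends it to track $j'=d-1-j$. A vector $(v_j)$ is \emph{symmetric} if $v_j=v_{j'}$.

\smallskip
{\bf Step 1: the sums of the carries.} If $\Phi_j$ is the sum of the $F_i$ over track $j$, then the sum of the $G_i$ is $(A\Phi)_j+\alpha_j$. Here $(A\Phi)_j=g\Phi_j-\Phi_{j-1}$, with indices modulo $d$, and the $\alpha_j$ are known integers. We choose a target $\Phi\in\Z^d$ for which $A\Phi+\alpha+s$ is symmetric.

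To see that this is possible, let $\epsilon_j$ be the $j$th unit vector minus the $j'$th. The image of $\Phi\mapsto((A\Phi)_j-(A\Phi)_{j'})_j$ contains every $g\epsilon_j-\epsilon_{j+1}$. Since $\epsilon_{(d-1)/2}=0$, it contains every $\epsilon_j$, and hence every antisymmetric integer vector.

We may still add $A^{\mathsf T}v$ to $\Phi$, for any symmetric $v\in\Z^d$. The matrix $AA^{\mathsf T}$ is invertible, commutes with $j\mapsto j'$, and has norm $(g+1)^2$ for the supremum norm. By rounding a real $v$, we can therefore bring all entries of $A\Phi+\alpha+s$ within $(g+1)^2/2$ of $5gm/2$. Put $\tau_j=((A\Phi)_j+\alpha_j)/m$. For large $g$, and some $\eps'>0$ depending only on $\eps$, we get
\begin{equation}\label{tau}
2+\eps'\le\tau_j/g\le3-\eps',\qquad m(\tau_j-\tau_{j'})=s_{j'}-s_j.
\end{equation}
Define real numbers $\bar F_{-1},\dots,\bar F_{H-1}$ by
$$
a_i+b_{i^*}+g\bar F_i-\bar F_{i-1}=\tau_{i\bmod d},\qquad \bar F_{H-1}-\bar F_{-1}=F_{H-1}-F_{-1}.
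$$
The recurrence contracts by a factor $g$, so there is a unique solution, and $\bar F_i=O(1)$. Its sum over track $j$ is $\Phi_j$, because $A$ is invertible.

\smallskip
{\bf Step 2: a real solution.} We find integers $c_i,e_i$, with the prescribed boundary values, and real numbers such that
\begin{equation}\label{real}
\tilde p_i+\tilde q_i+\tilde\rho_i+\bar F_{i-1}=a_i+gc_{i+1},\qquad \tilde p_i+\tilde q_{i-d}=b_i+ge_i,\qquad\tilde\rho_i=\tilde\rho_{i^*}.
\end{equation}
Here $\tilde q_i=q_i$ where $q_i$ is given. All the real unknowns except $\tilde p_0,\dots,\tilde p_{d-1}$ will be \emph{safe}, that is, in $[\eta g,(1-\eta)g]$ with $\eta\gg1$. Moreover, along each track the numbers $E_i=F_i-\bar F_i$ will have sum $0$ and partial sums $O(1)$.

Put $\tilde s_i=\tilde q_{i-d}+\tilde q_{i^*}$. For $i$ in track $j$, \eqref{real} implies
\begin{align}
\tilde p_i+\tilde p_{i^*}+\tilde\rho_i+\tilde s_{i+d}&=\tau_j+gE_i,\label{sum}\\
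\tilde s_{i+d}-\tilde s_i&=\tau_j-\tau_{j'}+g(E_i-E_{i^*}).\label{diff}
\end{align}
Modulo $g$, the relation \eqref{diff} determines all the $\tilde s_i$. By \eqref{tau} and the integrality of $\Phi$, these values satisfy $\tilde s_{j+H}\equiv s_{j'}$, and hence $\tilde s_{H+d-1-i}\equiv\tilde s_i$. The pairs $\{i,i^*-d\}$ partition $[0,H-d)$, since $H-d$ is even. So we solve \eqref{real} modulo $g$ by choosing one $\tilde q_i$ freely in each pair, and taking representatives in $[0,g)$ then defines the carries.

For $j\le j'$ and $i=j+td$, put $z_t=\tilde q_i/g$. After division by $g$, the numbers
\begin{equation}\label{five}
\tilde\rho_i,\quad\tilde q_i,\quad\tilde p_{i^*},\quad\tilde p_{i+d},\quad\tilde q_{i^*-d}
\end{equation}
have the form of the five terms of $u_t$.

First choose $z_0$ in each of these tracks so that the numbers \eqref{five} are safe. In track $0$ we also need \eqref{real} at $H-1$ to give the prescribed $c_H$. By \eqref{cH}, this only confines $\tilde p_{H-1}$ to an interval of length at least $g/2-O(1)$. These choices fix $e_d$. Solve the true equations $(T_{d-1}),\dots,(T_0)$ for digits $p_i$ and carries $e_i$, and for $0\le i<d$ use the representative $\tilde p_i=p_i+e_{i+1}$.

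Let $j<j'$. Summing \eqref{sum} over track $j$, we see that $\sum E_i=0$ is equivalent to $\sum_{t=1}^{m-1}u_t=\lambda$, for a known $\lambda=m\tau_j/g+O(1)$. This $\lambda$ lies in the right class modulo $1$, because $\sum E_i$ is always an integer. Lemma \ref{control}, with $m-1$ and $\eps'/2$ in place of $m$ and $\eps$, gives what we need on track $j$. By \eqref{diff} and \eqref{tau}, the conditions on the $E_i$ then hold on track $j'$ too.

Let $j=j'$, and write $m=2\mu+1$. The variables are $z_1,\dots,z_{\mu-1}$. In the sum of \eqref{sum} over the track, each number \eqref{five} with $t<\mu$ occurs twice. The only other variable term is the central $\tilde\rho_i$, which has the form $g\{\beta+2z_{\mu-1}\}$. Hence
$$
\sum E_i\equiv\text{constant}-2z_{\mu-1}+\{\beta+2z_{\mu-1}\}\pmod2.
$$
Adding $1/2$ to $z_{\mu-1}$ changes the parity of this integer. Fix $z_{\mu-1}$ so that it is even and the five numbers that depend only on $z_{\mu-1}$ are safe. Now Lemma \ref{control} applies, with length $\mu-1$ and $\lambda=\mu\tau_j/g+O(1)$. The partial sums on the second half of the track are bounded by \eqref{diff}.

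\smallskip
{\bf Step 3: the digits.} Keep the carries found in Step 2. Starting from the given $s_0,\dots,s_{d-1}$, define integers $s_i$ by $s_{i+d}-s_i=G_i-G_{i^*}$. The $F_i$ have the track sums $\Phi_j$, so $s_{j+H}=s_{j'}$, and therefore $s_{H+d-1-i}=s_i$. Since $G_i=\tau_j+gE_i-E_{i-1}$, comparison with \eqref{diff} gives $s_i=\tilde s_i+O(1)$.

We can thus choose integers $q_i=\tilde q_i+O(1)$ for $0\le i<H-d$ with $q_{i-d}+q_{i^*}=s_i$. Define $p_i$ by $(T_i)$ and $\rho_i$ by $(L_i)$. Then \eqref{exact} gives $\rho_i=\rho_{i^*}$. The numbers $p_0,\dots,p_{d-1}$ are digits by construction. All the other unknowns are within $O(1)$ of safe numbers, so they are digits when $g$ is large. \qed

\section{The proof of Theorem \ref{lower}}

Fix $g\ge3$ and $1\le\kappa<2g$. Let $n=2h$ be large, and put
$$
k=\lceil\kappa\log_gn\rceil,\qquad d_0=\lceil k/g\rceil,\qquad D=8k,\qquad\ell=\lfloor2n/5\rfloor.
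$$
It suffices to find $N$ with $n$ digits such that $N-r$ is not a sum of two palindromes for any palindrome $r<g^k$. We use the digits of $N$ to force a computation on the window of $q$.

\subsection{Programs}
Let $\cW_d$ be the set of words indexed by $\Z/d\Z$, where the constant words with digits $0$ and $g-1$ are identified and called \emph{zero}. Both $w\mapsto w(g)$ and $w\mapsto w(1/g)$ are bijections from $\cW_d$ to $\Z/(g^d-1)\Z$. For $A\in\Z[1/g]$, let $\tau_A$ add $A$ to $w(g)$, and let $\tau'_A$ add $A$ to $w(1/g)$. A \emph{program} is a finite sequence of such \emph{instructions}. It acts as a permutation of every $\cW_d$. We call $w$ \emph{symmetric} if $w_j=w_{n-1-j}$ for all $j$.

\begin{lemma}\label{program}
For each program with at most $n/(100D^2)$ instructions there is an integer $N_0$ with $n$ digits, the lowest $\ell$ equal to $0$ and the highest $\ell$ equal to $g-1$, with the following property. Suppose that $0\le t<g^\ell$, $1\le d\le D$, and $N_0+t$ is a sum of two palindromes with $n$ and $n-d$ digits. Run the program on the word $w\in\cW_d$ with $w(g)\equiv t+1$. Then the final word is symmetric, and the current word is not zero between any instruction $\tau_A$ and an immediately following $\tau'_B$.
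\end{lemma}

\begin{proof}
Append the instruction $\tau'_A$ with $A=-g^{1-h}$. Assign to the instructions, in order, disjoint segments of $D^2$ indices in $(\ell,h)$. Before each segment place a \emph{checkpoint}, at distance more than $D+1$ from all segments and from $[0,\ell)$. Let $\Lambda=\prod_{d\le D}(g^d-1)<g^{D^2}$. Define $N_0$ by $(a_i,b_i)=(0,g-1)$ for $i<h$, with two changes. On the segment of $\tau_A$, choose the $a_i$ so that $\sum a_ig^i$ is positive and congruent to $A$ modulo $\Lambda$. On that of $\tau'_A$, choose the $b_i$ so that the same holds for $\sum(g-1-b_i)g^{-i}$.

Consider $(L_i),(T_i)$ for $M=N_0+t$ and $\rho=0$. We have
\begin{equation}\label{forced}
\begin{aligned}
a_i=0,\ c_{i+1}=0\quad&\Longrightarrow\quad p_i=q_i=c_i=0,\\
b_i=g-1,\ e_i=1\quad&\Longrightarrow\quad p_i=q_{i-d}=g-1,\ e_{i+1}=1.
\end{aligned}
\end{equation}
Let $i$ be a checkpoint. If $c_i=0$, then $p_{i-1}=q_{i-1-d}=0$, contradicting $(T_{i-1})$. If $e_i=1$, then $p_i=q_i=g-1$, contradicting $(L_i)$. So $(c_i,e_i)=(1,0)$. Let $w^{(i)}\in\cW_d$ be the window at $i$, with indices read modulo $d$.

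Let $u<v$ be the checkpoints around $\tau_A$. By \eqref{forced}, $e_i=0$ between them, so $p_i=g-1-q_{i-d}$. Summing $g^i(L_i)$ gives
$$
\sum_{u\le i<v}(q_i-q_{i-d})g^i=\sum_{u\le i<v}a_ig^i>0.
$$
Reducing modulo $g^d-1$, we get $w^{(v)}=\tau_Aw^{(u)}$. Also the digits of the window at $v$ are not all $0$, or the left side would be at most $0$. The same summation from $u=0$, where $c_0=0$, gives $w^{(v)}(g)\equiv t+1$ at the first checkpoint.

Around $\tau'_A$ we have $c_i=1$ throughout, so $p_i=g-1-q_i$. Summing $g^{-i}(T_i)$ gives
$$
\sum_{u\le i<v}(q_i-q_{i-d})g^{-i}=\sum_{u\le i<v}(g-1-b_i)g^{-i}+g^{1-v}e_v>0.
$$
As $e_v=0$, we get $w^{(v)}=\tau'_Aw^{(u)}$. Also the digits of the window at $u$ are not all $g-1$, or again the left side would be at most $0$. For the appended instruction we take $v=h$. Then $e_h=c_h=1$, so $w^{(u)}=w^{(h)}$, which is symmetric.
\end{proof}

\subsection{Local permutations}
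For $w\ge2$, consider \emph{points} $x=(x_0,\dots,x_{w+1})$, where $(x_1,\dots,x_w)$ is a word and the \emph{counters} $x_0,x_{w+1}$ are arbitrary integers. For $1\le j\le w+1$, let $\alpha_j$ add $1$ at place $j$, carrying towards higher places. For $0\le j\le w$, let $\beta_j$ add $1$ at place $j$, carrying towards lower places. Counters never carry. These maps generate a transitive group $\mathcal G_w$, in which the \emph{shifts} $\beta_0,\alpha_{w+1}$ are central. Each element of $\mathcal G_w$ changes $\sigma(x)=\sum x_jg^j\bmod(g^2-1)$ by a constant.

Three points with distinct words form a \emph{triple} if $\mathcal G_w$ contains the permutation that cycles them, does the same to all their shifts, and fixes everything else. Such a permutation has fixed points, so $\sigma$ is constant on a triple.

\begin{lemma}\label{triples}
Any three points with distinct words and the same value of $\sigma$ form a triple.
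\end{lemma}

\begin{proof}
We use induction on $w$. For $1\le j\le w$ and a digit $u$, the element $\theta_{j,u}=\alpha_j^{u+1}\beta_j^{-1}\alpha_j^{-u}$ applies $\alpha_{j+1}\beta_{j-1}^{-1}$ to the points with $x_j=u$ and fixes the others.

i) \emph{There is a triple.} Suppose that the points moved by both $\phi,\chi\in\mathcal G_w$ are the shifts of one point $P$, and that both maps change the word of $P$. Then their commutator shows that $P,\phi P,\chi P$ form a triple. For $w=2$, take $\theta_{1,2}$ and $\theta_{2,0}^2$ to get a triple with the words $20,21,00$. To pass from $w$ to $w+1$, regard $x_{w+1}+gx_{w+2}$ as a counter. By induction there is a cycle on the places $1,\dots,w$ whose three words end in $0,1,1$. Take this as $\phi$, and take as $\chi$ the cycle with words $20,21,00$ on the places $w,w+1$.

ii) \emph{Connectivity.} Join two points if they lie in a common triple. By transitivity no point is isolated, so on each component $\mathcal C$ some digit $x_j$, $1\le j\le w$, is not constant. Every $\theta_{j,u}$ then fixes a point of $\mathcal C$, and so preserves $\mathcal C$. It follows that the neighbouring digits are not constant on $\mathcal C$ either. Thus all the $\theta_{j,u}$ preserve all components.

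In the action on components we therefore have $\alpha_j=\beta_j$ for $1\le j\le w$. Since $\alpha_{j+1}=\alpha_j^g$ and $\beta_{j-1}=\beta_j^g$, this action is generated by $\alpha_1$, and $\alpha_1=\beta_2^g=\alpha_1^{g^2}$. So there are at most $g^2-1$ components, and they are the level sets of $\sigma$.

iii) \emph{All triples.} By ii), the induced $3$-cycles of words form a connected family, so they generate the alternating group on the $g^w\ge9$ words. By conjugation, any point lies in a triple whose other two words are arbitrary. If two triples have a common point and five distinct words, then any three of their five points form a triple. Hence two joined points lie in a triple whose third word is arbitrary. It follows that if $Q$ is joined to points $P$ and $R$ with distinct words, then $P,Q,R$ form a triple.

It remains to show that a shortest path $P_0,P_1,\dots$ between points with distinct words has length $1$. Otherwise $P_0,P_2$ have the same word, the length is at least $3$, and $P_1,P_3$ have the same word. Complete $P_0,P_1$ to a triple by a point $Q$. Then $Q$ is joined to $P_2$, hence to $P_3$, and so $P_0$ is joined to $P_3$. This is a contradiction.
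\end{proof}

Divide the words of length $8$ into \emph{types} according to $\sum x_jg^j\bmod(g^2-1)$. A \emph{gate} is a $3$-cycle of words of one type. Every gate is a commutator of two gates. Every permutation that preserves the types and is even on each is a product of $O(1)$ gates. For a gate $\gamma$ and $j\in\Z$, let $\gamma_j$ apply $\gamma$ at the places $j+1,\dots,j+8$ of a word indexed by $\Z/d\Z$. A \emph{circuit} is a product of such maps. It acts for all $d\in[d_0,D]$ at once.

Let $U_d$ be the set of integers in
$$
[0,3d/100]\cup\bigcup_{i=0}^{99}[id/100,\ id/100+d/10^4].
$$
For large $d$ we have $|U_d|\le d/20$.

\begin{lemma}\label{circuit}
There is a program with $D^{O(1)}$ instructions such that, for each $d\in[d_0,D]$, all but $D^{O(1)}$ of the words in $\cW_d$ that it sends to symmetric words vanish on $U_d$.
\end{lemma}

\begin{proof}
i) \emph{A circuit for one $d$.} A cyclic permutation of the three places $j,j+2,j+4$ preserves types and has order $3$, so it is a product of gates. With $O(d^2)$ gates we can therefore apply any even permutations to the even places and to the odd places of $[0,d)$.

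We can find $\lceil d/20\rceil$ disjoint pairs of intervals of length $4$ in $[0,d)$, each pair being interchanged by $j\mapsto n-1-j\pmod d$. Gather each pair into $8$ consecutive places. The symmetric words take only $g^4$ values there, and each type contains more than $g^4$ words that begin with $00$. So a product of gates sends all these values to words beginning with $00$. This produces at least $d/20$ zeros at places of each parity, which we move onto $U_d$. Thus $O(d^2)$ gates send every symmetric word to a word vanishing on $U_d$.

ii) \emph{Separating the lengths.} Let $\gamma=[\phi,\chi]$ be a gate, written as a commutator of gates, and let $d'\ne d$. If $d'\nmid d$, choose a multiple $e$ of $d$ at distance at least $d'/3$ from $d'\Z$, and take $[\phi_j,\chi_{j+e}]$. If $d'\mid d$, take $[\phi_j,\chi_j\chi_{j+d'}^{-1}]$. In both cases the circuit acts as $\gamma_j$ for the length $d$ and trivially for the length $d'$.

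To treat a set of lengths $d'$, split it into halves. Take the commutator of a circuit for $\phi_j$ that is trivial on the first half and a circuit for $\chi_j$ that is trivial on the second. By induction, $O(D^2)$ gates act as $\gamma_j$ for the length $d$ and trivially for all other lengths in $[d_0,D]$. Combining this with i) and inverting, we get one circuit with $D^{O(1)}$ gates under which, for each $d$, the preimages of the symmetric words vanish on $U_d$.

iii) \emph{From circuits to programs.} By Lemma \ref{triples}, a gate, extended so as to fix the counters, is a product of $O(1)$ maps $\alpha_i^{\pm1},\beta_i^{\pm1}$. To imitate $\gamma_j$, replace $\alpha_i$ by $\tau_{g^{i+j}}$ and $\beta_i$ by $\tau'_{g^{-i-j}}$. Cut the other $d-8$ places into two arcs, which serve as the counters. The imitation is exact unless one of the arcs is \emph{extreme}, meaning that its value is within $O(1)$ of the least or greatest possible value.

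Only $O(d)$ words have an extreme arc for every cut. Indeed, consider the longest extreme arc starting at $j+9$. Either it contains all $d-8$ places, or it is followed by one digit and then by another extreme arc. Since all the maps are bijections, the whole circuit is imitated exactly on all but $D^{O(1)}$ words.
\end{proof}

\subsection{The choice of $N$}
Start with the program of Lemma \ref{circuit}. For each $1\le d<d_0$ and each symmetric $w\in\cW_d$, append the instructions $\tau_{-w(g)},\tau'_0,\tau_{w(g)}$. Together these three act trivially for every length. The total number of instructions is $O(n^{\kappa/(2g)})$, so Lemma \ref{program} applies.

Let $N=N_0+t$, with $t$ chosen uniformly from $[g^k,g^\ell)$. Suppose that $N-r=p+q$ for palindromes $r<g^k$ and $q\le p$. Since $N-r\ge2g^{n-1}$, the palindrome $p$ has $n$ digits. Let $q$ have $n-d$ digits, with $d=n$ if $q=0$. We show that each of the following cases has probability $o(1)$.

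\smallskip
{\bf Case 1:} $1\le d<d_0$. The word that reaches the appended instructions is symmetric. One of them makes it zero just before an instruction $\tau'_0$, contrary to Lemma \ref{program}. So this case never occurs.

\smallskip
{\bf Case 2:} $d_0\le d\le D$. By Lemmas \ref{program} and \ref{circuit},
$$
t+1\equiv r+w(g)\pmod{g^d-1},
$$
where $w$ vanishes on $U_d$ or is one of $D^{O(1)}$ fixed words. Fix the number $k'\le k\le gd$ of digits of $r$. Collecting its digits modulo $d$ gives $r\equiv\sum_{0\le j<d}u_jg^j$, where $0\le u_j\le g(g-1)$ and $u_j=u_{k'-1-j}$, with indices modulo $d$.

The reflection $j\mapsto k'-1-j$ sends one of the short intervals in $U_d$ into $[0,3d/100]$. Hence $U_d$ contains two disjoint intervals $I,I^*$ that it interchanges, with $|I|\gg d$. If $w$ vanishes on $U_d$, the digits of $r+w(g)\bmod(g^d-1)$ on $I\cup I^*$ are determined by $(u_j)_{j\in I}$ and by two incoming carries of size $O(1)$. So the number of possible residues is
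$$
\ll(g^2-g+1)^{|I|}g^{d-2|I|}\le g^de^{-cd}
$$
for some $c>0$. Taking $w=0$, this also bounds the number of residues of $r$, and thus the contribution of each exceptional word. The probability of this case is at most $D^{O(1)}e^{-cd_0}=o(1)$.

\smallskip
{\bf Case 3:} $d=0$ or $d>D$. Use the column equations for $M=N-r$. By \eqref{forced}, the sequence $e_0,\dots,e_\ell$ is nondecreasing, and it determines the sums $p_i+q_{i-d}$ for $i<\ell$. Summing $g^i(L_i)$, we see that
\begin{equation}\label{last}
t-r-\sum_{i<\ell}(q_i-q_{i-d})g^i=\sum_{i<\ell}(p_i+q_{i-d})g^i-c_\ell g^\ell
\end{equation}
takes only $O(n)$ values. If $d=0$, this leaves $O(ng^k)$ values of $t$. If $d>\ell$, there are $O(g^{3n/10})$ choices of $q$ in all, leaving $O(ng^{k+3n/10})=o(g^\ell)$ values of $t$.

Finally let $D<d\le\ell$, and put $i_1=\min(h,\ell+d)$. For $i_1\le i<h$, the permutations and excluded words of Lemma \ref{shift} do not depend on $t-r$. So there are $O(g^{d/2}+n)$ possible windows at $i_1$. This window, together with $c_\ell$ and $e_{i_1}$, determines $p_\ell,\dots,p_{i_1-1}$ and then the window at $\ell$. The window at $\ell$ determines the sum on the left of \eqref{last} modulo $g^d-1$. Since $n\le g^k$, the total probability is
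$$
\ll ng^k\sum_{d>8k}(g^{d/2}+n)g^{-d}=o(1).
$$

Thus, for every large even $n$, some value of $t$ avoids all three cases. As $\kappa<2g$ was arbitrary, $\kappa_g\ge2g$. \qed

\end{document}
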